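\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide,enumerate,xcolor}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}

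\begin{document}

\title[On recognizing Coxeter elements from the reflections]{On recognizing Coxeter elements\\ from the set of reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Reiner, V.~Ripoll and C.~Stump proved that the Coxeter elements of an irreducible well-generated complex reflection group form one orbit under reflection automorphisms, and they described these elements as products of suitable generators. We give a simpler proof of their theorem. Its main step is an elementary, case-free argument showing that the Coxeter elements depend only on the abstract group and its set of reflections. This step replaces two case-by-case inputs of the original proof: a theorem of Marin and Michel on reflection automorphisms, and the rigidity of generalized Coxeter systems. The Shephard--Todd list is still used for transitivity, where we only compare the orders of the groups.
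\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Background and main results}
\label{sec:intro}

Let $V=\CC^n$. A \defn{reflection} of $V$ is a linear map $r$ of finite order whose fixed space $H_r$ is a hyperplane, and a \defn{complex reflection group} is a finite subgroup $W\subseteq\GL(V)$ generated by reflections. We write $R$ for the set of all reflections in $W$. By the theorem of G.~C.~Shephard, J.~A.~Todd and C.~Chevalley, the algebra of $W$-invariant polynomials on $V$ is freely generated by homogeneous elements $f_1,\dots,f_n$, of \defn{degrees} $d_1\leq\dots\leq d_n$. Throughout, $W$ acts irreducibly and is \defn{well-generated}, meaning that some $n$ of its reflections generate it. Its \defn{Coxeter number} is $h=d_n$.

\subsection{Coxeter elements and generating sets}

Following T.~A.~Springer~\cite{Spr}, a vector is \defn{regular} if it lies in no $H_r$. An element of $W$ is \defn{$\zeta$-regular} if it has a regular eigenvector with eigenvalue $\zeta$, and \defn{regular} if this holds for some $\zeta$. We use the following terminology of~\cite{RRS}.

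\begin{definition}
A \defn{Coxeter element} is a regular element of order $h$. A \defn{reflection automorphism} is an automorphism $\psi$ of $W$ with $\psi(R)=R$.
\end{definition}

A \defn{regular generating set} is a set $S_0$ of $n$ reflections generating $W$ such that each reflection is conjugate to a power of an element of $S_0$, and the product of the elements of $S_0$ in every order is a Coxeter element. Two generating sets are \defn{isomorphic} if an automorphism of $W$ maps one onto the other. Finally, $(W,S)$ is a \defn{generalized Coxeter system} if $W$ is presented by the generators $S$ and relations
\[
s^{p_s}=1\quad(s\in S),\qquad
\underbrace{sts\cdots}_{m_{s,t}}=\underbrace{tst\cdots}_{m_{s,t}}\quad(s\neq t\in S),
\]
with integers $p_s,m_{s,t}\geq2$ such that $p_s=p_t$ when $m_{s,t}$ is odd. Its \defn{diagram} joins $s$ and $t$ when $m_{s,t}\geq3$. Real reflection groups and Shephard groups have such a system with $S\subseteq R$, see~\cite{Cox67}.

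\subsection{The characterization theorem}

Our aim is to reprove the following result of V.~Reiner, V.~Ripoll and C.~Stump.

\begin{theorem}[{\cite[Theorem~1.3]{RRS}}]
\label{thm:main}
For an element $c$ of an irreducible well-generated complex reflection group $W$, these four conditions are equivalent:
\begin{enumerate}[(i)]
\item $c$ is a Coxeter element; \label{c:cox}
\item $c$ is the $p$-th power of an $e^{2i\pi/h}$-regular element, for some $p$ coprime to $h$; \label{c:power}
\item some eigenvalue of $c$ has order $h$; \label{c:eig}
\item $c$ is the image of an $e^{2i\pi/h}$-regular element under a reflection automorphism. \label{c:aut}
\end{enumerate}
For any given regular generating set $S_0$, they are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item $c$ is the product, in some order, of a generating set $S\subseteq R$ isomorphic to $S_0$. \label{c:gen}
\end{enumerate}
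When $W$ has a generalized Coxeter system made of reflections, they are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{5}
\item $c$ is the product, in some order, of a set $S\subseteq R$ for which $(W,S)$ is a generalized Coxeter system. \label{c:sys}
\end{enumerate}
\end{theorem}

In the proof in~\cite{RRS}, the implication \eqref{c:aut}$\Rightarrow$\eqref{c:cox} comes from the theorem of I.~Marin and J.~Michel~\cite[Theorem~1.2]{MM} that a reflection automorphism twists $V$ into a Galois conjugate. The implication \eqref{c:sys}$\Rightarrow$\eqref{c:cox} uses in addition a rigidity statement, obtained by checking that distinct irreducible finite generalized Coxeter systems give non-isomorphic groups. Both inputs are proven case by case, and recent work such as~\cite{Mel,SW} continues to rely on the first. We obtain both implications from one statement.

\begin{proposition}
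\label{prop:transfer}
Let $V$ and $V'$ be faithful representations of a finite group $W$, each of which makes it an irreducible well-generated reflection group. If the same elements of $W$ act as reflections on $V$ and on $V'$, then the same elements are Coxeter elements for $V$ and for $V'$.
\end{proposition}

The proof consists of two short lemmas of linear algebra. The first shows that the codimension of the fixed space of a set of reflections is the same in $V$ and $V'$. The second gives an alternating sum of such codimensions that is positive on Coxeter elements and zero on non-regular elements.

\begin{remark}
\label{rk:scope}
The resulting proof of Theorem~\ref{thm:main} is not free of the classification. It quotes two classical results that were verified case by case and that are also background in~\cite{RRS}: the duality~\eqref{eq:duality}, which guarantees that Coxeter elements exist, and, for~\eqref{c:sys} only, Theorem~\ref{thm:CK}. Beyond these, its only inspection of cases is the list of orders in Table~\ref{table:orders}, used for transitivity. That step follows the strategy of~\cite{RRS}, and we do not know a case-free replacement. The existence of regular generating sets is a separate result of~\cite{RRS}, which is neither part of Theorem~\ref{thm:main} nor used here.
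\end{remark}

We prove Proposition~\ref{prop:transfer} and the equivalence of \eqref{c:cox}--\eqref{c:aut} in Section~\ref{sec:autom}, and treat \eqref{c:gen} and \eqref{c:sys} in Section~\ref{sec:gen}.

\subsection{The field of definition}

Let $K_W$ be the field generated by the traces of the elements of $W$. Section~\ref{sec:galois}, which is not needed for Theorem~\ref{thm:main}, recovers the following known results with no further inspection of cases. They are due, respectively, to G.~Malle~\cite[Theorem~7.1]{Mal}, to Reiner, Ripoll and Stump~\cite[Theorem~1.8]{RRS}, and to Marin and Michel~\cite{MM}.

\begin{theorem}
\label{thm:galois}
Let $W$ be irreducible and well-generated.
\begin{enumerate}[(a)]
\item The coefficients of the characteristic polynomial of a Coxeter element generate $K_W$.
\item Through its action on characteristic polynomials, $\Gal(K_W/\QQ)$ permutes the conjugacy classes of Coxeter elements simply transitively.
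\item For each reflection automorphism $\psi$, the character $w\mapsto\tr\psi(w)$ is a Galois conjugate of the character of $V$.
\end{enumerate}
\end{theorem}

\section{Coxeter elements and the set of reflections}
\label{sec:autom}

After recalling some of Springer's theory in Section~\ref{ssec:springer}, we prove Proposition~\ref{prop:transfer} in Sections~\ref{ssec:rank} and~\ref{ssec:beta}, and transitivity in Section~\ref{ssec:trans}.

\subsection{Background on regular elements}
\label{ssec:springer}

By R.~Steinberg's theorem~\cite{Ste}, regular vectors have trivial stabilizer, so a $\zeta$-regular element has the same order as $\zeta$. P.~Orlik and L.~Solomon~\cite{OS} observed that the codegrees $d_1^*\geq\dots\geq d_n^*$ of an irreducible well-generated group satisfy
\begin{equation}
\label{eq:duality}
d_i+d_i^*=h\qquad(1\leq i\leq n).
\end{equation}
By irreducibility exactly one codegree is zero, so $d_i<h$ for $i<n$. A regular element of order $d$ exists if and only if $d$ divides as many degrees as codegrees~\cite{LM}. Hence Coxeter elements exist. Taking powers, we get a $\zeta$-regular element for each root of unity $\zeta$ of order $h$.

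The next lemma is a special case of results of~\cite{Spr}; see also~\cite[Proposition~2.1]{CS}.

\begin{lemma}
\label{lem:springer}
Let $\zeta$ have order $h$. The elements of $W$ with eigenvalue $\zeta$ form one conjugacy class, and the $\zeta$-eigenspace of each of them is a line spanned by a regular vector.
\end{lemma}

\begin{proof}
Suppose that $wv=\zeta v$ with $v\neq0$. Then $f_i(v)=\zeta^{d_i}f_i(v)$, so $f_i(v)=0$ for $i<n$. The $f_i$ separate orbits, so $f_n(v)\neq0$. Thus $f_n$ has no nontrivial zero on the eigenspace, which must be a line.

Choose $w_0\in W$ and a regular vector $v_0$ with $w_0v_0=\zeta v_0$, and rescale $v$ so that $f_n(v)=f_n(v_0)$. All invariants now agree on $v$ and $v_0$, so $v=gv_0$ for some $g\in W$. Hence $v$ is regular. The elements $w$ and $gw_0g^{-1}$ agree on $v$, and are therefore equal.
\end{proof}

This gives \eqref{c:cox}$\Leftrightarrow$\eqref{c:eig}, and \eqref{c:power}$\Rightarrow$\eqref{c:eig} is clear. For \eqref{c:cox}$\Rightarrow$\eqref{c:power}, let $c$ be $e^{2i\pi p/h}$-regular with $p$ coprime to $h$, and let $pq\equiv1\pmod h$. Then $c^q$ is $e^{2i\pi/h}$-regular and $c=(c^q)^p$.

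\subsection{The rank of a set of reflections}
\label{ssec:rank}

Let $V$ and $V'$ be as in Proposition~\ref{prop:transfer}, with common set of reflections $R$, and give each an invariant Hermitian inner product. For $r\in R$, choose a \defn{root} $\alpha_r\in V$, that is, a unit vector orthogonal to $H_r$. For $A\subseteq R$, let $V^A=\bigcap_{r\in A}H_r$, and set
\[
\rk(A)=\codim V^A=\dim\operatorname{span}\{\alpha_r\mid r\in A\},
\qquad
\Phi(A)=\sum_{r,s\in A}|\langle\alpha_r,\alpha_s\rangle|^2 .
\]
Primes denote the same objects for $V'$. The quantity $\Phi$ is the frame potential of~\cite{BF}, and~\eqref{eq:frame} below is the classical fact that the roots of an irreducible group form a tight frame. The point is that this identity computes the rank from a sum over \emph{pairs} of reflections.

\begin{lemma}
\label{lem:rank}
We have $\rk(A)=\rk'(A)$ for all $A\subseteq R$.
\end{lemma}

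\begin{proof}
We start with two reflections $r,s$. If their roots are parallel, then $rs\in R\cup\{1\}$. Otherwise $rsx=x$ forces $sx-x=r^{-1}x-x\in\CC\alpha_s\cap\CC\alpha_r=0$, so the fixed space of $rs$ has codimension two. It follows that $\rk\{r,s\}=\rk'\{r,s\}$. Moreover, $r$ and $s$ commute exactly when their roots are parallel or orthogonal. So the graph on $R$ that joins reflections with non-orthogonal roots is the same for $V$ and $V'$. The functions $\rk,\rk',\Phi,\Phi'$ are additive over the connected components of a subset of this graph.

Call $R\cap\langle A\rangle$ the \defn{closure} of $A$; it has the same rank as $A$. Each component of a closed set is closed, since a reflection in the group generated by that component has its root in the span of the roots of the component.

Let $A$ be closed, connected and nonempty, and let $E$ be the span of its roots. An $\langle A\rangle$-stable subspace of $E$ either contains a given root of $A$ or is orthogonal to it, so $\langle A\rangle$ is irreducible on $E$ by connectedness. The sum of the orthogonal projections of $E$ onto the lines $\CC\alpha_r$, for $r\in A$, commutes with $\langle A\rangle$ and has trace $|A|$. By Schur's lemma it is the scalar $|A|/\rk(A)$. Taking the trace of its square, and arguing likewise in $V'$, we find
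\begin{equation}
\label{eq:frame}
\Phi(A)=\frac{|A|^2}{\rk(A)},\qquad \Phi'(A)=\frac{|A|^2}{\rk'(A)} .
\end{equation}
It therefore suffices to prove that $\Phi=\Phi'$ on closed sets.

For a closed set $B$, let $\delta(B)$ be the sum of $|\langle\alpha_r,\alpha_s\rangle|^2-|\langle\alpha'_r,\alpha'_s\rangle|^2$ over the ordered pairs $(r,s)$ such that $\{r,s\}$ has closure $B$. For every closed set $A$,
\begin{equation}
\label{eq:delta}
\Phi(A)-\Phi'(A)=\sum_{B\subseteq A\text{ closed}}\delta(B).
\end{equation}
We show that $\delta(B)=0$ by induction on $|B|$. If $B$ is not the closure of any $\{r,s\}$, the sum defining $\delta(B)$ is empty. Otherwise $\rk(B)=\rk'(B)\leq2$ by the first paragraph. Then $B$ is either connected, or has two components, each of rank one in both representations. In both cases \eqref{eq:frame} gives $\Phi(B)=\Phi'(B)$. Now \eqref{eq:delta} with $A=B$ and the induction hypothesis give $\delta(B)=0$.
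\end{proof}

\subsection{Detecting regular eigenvectors}
\label{ssec:beta}

For $w\in W$, let $\mathcal O_w$ be the set of orbits of $\langle w\rangle$ acting on $R$ by conjugation. For $I\subseteq\mathcal O_w$, let $A_I\subseteq R$ be the union of the orbits in $I$, and define
\[
\beta(w)=-\sum_{I\subseteq\mathcal O_w}(-1)^{|I|}\rk(A_I).
\]
For $w=1$ this is H.~Crapo's beta invariant~\cite{Cra}, up to sign. In general it is the Euler characteristic of the fixed locus of $w$ in the projectivized hyperplane complement. J.~Denef and F.~Loeser~\cite{DL} and G.~Denham and N.~Lemire~\cite{DeL} related Euler characteristics of this kind to regular elements. We need only the following elementary version.

\begin{lemma}
\label{lem:beta}
If $w$ is not regular, then $\beta(w)=0$. If $w$ is a Coxeter element, then $\beta(w)>0$.
\end{lemma}

\begin{proof}
Since $\sum_I(-1)^{|I|}=0$, we have $\beta(w)=\sum_I(-1)^{|I|}\dim V^{A_I}$. Each $V^{A_I}$ is $w$-stable, so it is the direct sum of its intersections with the eigenspaces $E$ of $w$. Therefore
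\[
\beta(w)=\sum_E\beta_E,\qquad\text{where}\quad
\beta_E=\sum_{I\subseteq\mathcal O_w}(-1)^{|I|}\dim\big(E\cap V^{A_I}\big).
\]
If $E$ contains no regular vector, it is covered by finitely many hyperplanes, and so lies in a single $H_r$. Being $w$-stable, it lies in $H_s$ for every $s$ in the $\langle w\rangle$-orbit of $r$. Adding this orbit to $I$, or removing it, does not change $E\cap V^{A_I}$. Hence $\beta_E=0$, which proves the first claim.

If $w$ is a Coxeter element and $E$ contains a regular vector, the eigenvalue has order $h$, so $E$ is a line by Lemma~\ref{lem:springer}. Only $I=\varnothing$ then contributes, and $\beta_E=1$. There is at least one such $E$.
\end{proof}

\begin{example}
In type $A_3$, the cycle $c=(1234)$ has two orbits on the transpositions: the four sides of a square, of rank $3$, and its two diagonals, of rank $2$. So $\beta(c)=3+2-3=2$, which counts the regular eigenlines for the eigenvalues $\pm i$.
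\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $h$ and $h'$ be the two Coxeter numbers, and let $c$ be a Coxeter element for $V$. By Lemmas~\ref{lem:rank} and~\ref{lem:beta}, $\beta'(c)=\beta(c)>0$, so $c$ is regular on $V'$. It thus has an eigenvector in $V'$ whose eigenvalue has order $h$. Some basic invariant of $V'$ is nonzero on this vector, and $h$ divides its degree, so $h\leq h'$. By symmetry $h=h'$. Hence $c$ is a Coxeter element for $V'$, and the converse holds by symmetry.
\end{proof}

\subsection{The action of reflection automorphisms}
\label{ssec:trans}

We let a field automorphism $\sigma\in\Aut(\CC)$ act on matrices entrywise. The next lemma is known, see~\cite[Theorem~8.32]{LT} and~\cite[Corollary~2.3]{RRS}. The proof in~\cite{RRS} compares primitivity, degrees and codegrees; for well-generated groups it is enough to compare orders.

\begin{lemma}
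\label{lem:conj}
For each $\sigma\in\Aut(\CC)$, the groups $\sigma(W)$ and $W$ are conjugate in $\GL_n(\CC)$.
\end{lemma}

\begin{proof}
The automorphism $\sigma$ permutes the conjugacy classes of irreducible well-generated reflection subgroups of $\GL_n(\CC)$, and it preserves their orders. By~\cite{ShT}, such a group is conjugate to a monomial group $G(m,p,n)$, to the symmetric group on $n+1$ letters, or to one of the $26$ exceptional groups in Table~\ref{table:orders}. The group $G(m,p,n)$ consists of the monomial matrices whose nonzero entries are $m$-th roots of unity with product an $(m/p)$-th root of unity, so it is $\sigma$-stable. The symmetric group has a rational model. Hence $\sigma$ permutes the exceptional classes, and for each $n$ these have pairwise distinct orders.
\end{proof}

\begin{table}[ht]
\begin{tabular}{c|l|l}
$n$ & groups & orders\\ \hline
2 & $G_4,G_5,G_6,G_8,G_9,G_{10}$ & $24,\ 72,\ 48,\ 96,\ 192,\ 288$\\
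  & $G_{14},G_{16},G_{17},G_{18},G_{20},G_{21}$ & $144,\ 600,\ 1200,\ 1800,\ 360,\ 720$\\
3 & $G_{23},G_{24},G_{25},G_{26},G_{27}$ & $120,\ 336,\ 648,\ 1296,\ 2160$\\
4 & $G_{28},G_{29},G_{30},G_{32}$ & $1152,\ 7680,\ 14400,\ 155520$\\
6 & $G_{34},G_{35}$ & $39191040,\ 51840$\\
5, 7, 8 & $G_{33};\ G_{36};\ G_{37}$ & one group in each rank
\end{tabular}
\medskip
\caption{The exceptional well-generated groups}
\label{table:orders}
\end{table}

\begin{proposition}
\label{prop:orbit}
The Coxeter elements of $W$ form one orbit under reflection automorphisms.
\end{proposition}

\begin{proof}
Let $\psi$ be a reflection automorphism. Proposition~\ref{prop:transfer}, applied to $V$ and its twist by $\psi$, shows that $\psi$ preserves the set of Coxeter elements.

Now let $c$ and $c'$ be Coxeter elements, with respective eigenvalues $\zeta$ and $\zeta'$ of order $h$. Pick $\sigma\in\Aut(\CC)$ with $\sigma(\zeta)=\zeta'$, and use Lemma~\ref{lem:conj} to find $g$ with $g\sigma(W)g^{-1}=W$. The map $w\mapsto g\sigma(w)g^{-1}$ is a reflection automorphism, and it sends $c$ to an element with eigenvalue $\zeta'$. By Lemma~\ref{lem:springer}, a further inner automorphism sends this element to $c'$.
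\end{proof}

Since $e^{2i\pi/h}$-regular elements exist and are Coxeter elements, this proves \eqref{c:cox}$\Leftrightarrow$\eqref{c:aut}.

\section{Coxeter elements as products of generators}
\label{sec:gen}

This section completes the proof of Theorem~\ref{thm:main}.

\subsection{Regular generating sets}

The passage from Proposition~\ref{prop:orbit} to~\eqref{c:gen} is formal, and is the same as in~\cite{RRS}.

\begin{proof}[Proof of \eqref{c:cox}$\Leftrightarrow$\eqref{c:gen}]
A product $c_0$ of the elements of $S_0$ is a Coxeter element. So any Coxeter element equals $\psi(c_0)$ for a reflection automorphism $\psi$, and we may take $S=\psi(S_0)$.

Conversely, let $S=\psi(S_0)\subseteq R$ for some automorphism $\psi$. Each reflection is conjugate to a power of an element of $S_0$, so its image is a nontrivial element conjugate to a power of a reflection. Hence $\psi(R)=R$. A product of the elements of $S$ is thus the image of a Coxeter element under a reflection automorphism, and is a Coxeter element.
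\end{proof}

\subsection{Background on generalized Coxeter systems}

Write $R_S$ for the set of nontrivial elements conjugate to a power of an element of $S$. We recall the classical description of the canonical representation.

\begin{theorem}[Coxeter, Koster]
\label{thm:CK}
Let $(W,S)$ be a finite generalized Coxeter system with connected diagram. Then $S$ meets at most two conjugacy classes, and $W$ has a faithful irreducible representation $V_S$ of dimension $|S|$ whose set of reflections is $R_S$. The product of the elements of $S$, in any order, is a Coxeter element for $V_S$.
\end{theorem}

The first two assertions come from~\cite{Cox67,Kos}, and are summarized in~\cite[\S1]{Mil}. The diagram is a tree with at most one even label, and $V_S$ is the natural representation of a real group or of a Shephard group. As the diagram is a tree, all the products in question are conjugate. For their eigenvalues, see~\cite[\S\S3.16--3.19]{Hum} in the real case and~\cite[Ch.~13]{Cox91} in the Shephard case.

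\subsection{Generalized Coxeter systems made of reflections}

To apply Proposition~\ref{prop:transfer} to $V$ and $V_S$, we must check that they have the same reflections.

\begin{lemma}
\label{lem:RS}
Let $n\geq2$, and let $(W,S)$ be a generalized Coxeter system with $S\subseteq R$. Then its diagram is connected and $R=R_S$.
\end{lemma}

\begin{proof}
Suppose that $S=S_1\sqcup S_2$, where the two parts are nonempty and commute with each other. The roots of $S_1$ span a $W$-stable subspace, hence all of $V$. So a root of an element of $S_2$ is non-orthogonal, and therefore parallel, to some root of $S_1$. The line it spans is stable under both $S_1$ and $S_2$, which contradicts $n\geq2$.

Clearly $R_S\subseteq R$. Let $H$ be a reflecting hyperplane. Its pointwise stabilizer $W_H$ is cyclic, and $\det$ is injective on it. There is a linear character $\theta$ of $W$ such that $\theta(r)=\det r$ if $H_r$ is in the $W$-orbit of $H$, and $\theta(r)=1$ for all other reflections~\cite[Theorem~9.19]{LT}. Since $\theta(S)$ generates $\theta(W)$, the group $W_H$ is generated by the conjugates of elements of $S$ that it contains. It remains to show that a single one of them generates $W_H$.

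If not, then $|W_H|$ is not a prime power, so $|W_H|\geq6$, and two of these conjugates have different orders. Since $S$ meets at most two conjugacy classes, every element of $S$ is then conjugate to an element of $W_H$. Hence it is a power of a reflection of order at least $6$.

But two reflections of order at least $6$ in a finite group commute. Indeed, if their roots span a plane, they generate a finite subgroup of $\PGL_2(\CC)$. This subgroup has elements of order at least $6$, so it is cyclic or dihedral, and all such elements have the same two eigenlines. Thus $W$ is abelian, which again contradicts $n\geq2$.
\end{proof}

\begin{proof}[Proof of \eqref{c:cox}$\Leftrightarrow$\eqref{c:sys}]
Let $c$ and $S$ be as in~\eqref{c:sys}. If $n\geq2$, then $V$ and $V_S$ have the same reflections by Lemma~\ref{lem:RS}. The element $c$ is a Coxeter element for $V_S$ by Theorem~\ref{thm:CK}, and hence for $V$ by Proposition~\ref{prop:transfer}.

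If $n=1$, then $W$ is cyclic and its Coxeter elements are its generators. No $m_{s,t}$ is odd, since $s$ and $t$ would be conjugate and so equal. Abelianizing the presentation gives $W=\prod_{s\in S}\ZZ/p_s\ZZ$. The $p_s$ are therefore pairwise coprime, and $c$ generates $W$.

Conversely, let $c$ be a Coxeter element. By hypothesis there is a generalized Coxeter system $(W,S_1)$ with $S_1\subseteq R$, and we have just seen that a product $c_1$ of its generators is a Coxeter element. Proposition~\ref{prop:orbit} gives a reflection automorphism $\psi$ with $\psi(c_1)=c$, and $S=\psi(S_1)$ satisfies~\eqref{c:sys}.
\end{proof}

\section{Coxeter elements and the field of definition}
\label{sec:galois}

In this section we prove Theorem~\ref{thm:galois}. For a representation $U$ of $W$, the equivariant polynomial maps $V\to U$ form a free module of rank $\dim U$ over the invariants. Let $e_i(U)$ be the degrees of a homogeneous basis. We use two standard facts:
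\begin{itemize}
\item the eigenvalues of a $\zeta$-regular element on $U$ are the $\zeta^{e_i(U)}$~\cite[Proposition~4.5]{Spr};
\item $\sum_i\big(e_i(U)+e_i(U^*)\big)=\sum_H|W_H|\codim U^{W_H}$, where $H$ runs over the reflecting hyperplanes. This is Gutkin's formula~\cite[Lemma~2.1]{Opd}, applied to $U$ and $U^*$.
\end{itemize}
The exponents of Galois twists of $V$ have been studied before, see~\cite{GG,WMi}, and we do not claim the following count as new.

\begin{lemma}
\label{lem:unique}
Let $c$ be a $\zeta$-regular Coxeter element. Let $U$ be an irreducible representation of dimension $n$ on which every $r\in R$ acts as a reflection. If $\zeta$ is an eigenvalue of $c$ on $U$, then $U\cong V$.
\end{lemma}

\begin{proof}
There are $\sum_i(d_i-1)$ reflections and $\sum_i(d_i^*+1)$ reflecting hyperplanes, so $\sum_H|W_H|=nh$ by~\eqref{eq:duality}. Hence the $n$ positive integers $e_i(U)+e_i(U^*)$ add up to $nh$. The eigenvalues of $c$ on $U$ and on $U^*$ are inverse to each other, so after renumbering each of these integers is a multiple of $h$. They all equal $h$, and thus $0<e_i(U)<h$. The eigenvalue $\zeta$ now forces some $e_i(U)$ to be $1$, which gives a nonzero equivariant linear map $V\to U$.
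\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
Let $c$ be a $\zeta$-regular Coxeter element, with characteristic polynomial $\chi_c$.

(a) The coefficients of $\chi_c$ lie in $K_W$. If $\sigma\in\Aut(\CC)$ fixes them, Lemma~\ref{lem:unique} applies to the representation $w\mapsto\sigma(w)$, so $\sigma$ fixes $K_W$. The claim follows by Galois theory.

(b) By Lemma~\ref{lem:springer}, the classes of Coxeter elements are those of the $c^p$ with $p$ coprime to $h$, and they are distinguished by their characteristic polynomials. If $\sigma(\zeta)=\zeta^p$, then $\sigma(\chi_c)=\chi_{c^p}$. So these polynomials form one Galois orbit, on which $\Gal(K_W/\QQ)$ acts freely by~(a).

(c) By Proposition~\ref{prop:transfer}, $\psi(c)$ has an eigenvalue $\zeta'$ of order $h$. Choose $\sigma$ with $\sigma(\zeta')=\zeta$, and apply Lemma~\ref{lem:unique} to the representation $w\mapsto\sigma(\psi(w))$.
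\end{proof}

\end{document}
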